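\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{organisation}{Organisation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\agl}[1]{\langle#1\rangle}

\begin{document}

\title[Time splitting at the critical regularity]{Convergence of time splitting for the nonlinear Schr\"odinger equation at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the filtered Lie and Strang splitting methods for the nonlinear Schr\"odinger equation converge for data of scaling-critical Sobolev regularity, with the optimal rate in $L^2$. On tori this settles the endpoint excluded from the known low-regularity error estimates, and includes the energy-critical equations in three and four dimensions. On euclidean space we treat the defocusing energy-critical equation in every dimension, for large data and uniformly in time.
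\end{abstract}

\maketitle

\section{Introduction}

Splitting methods approximate solutions of the nonlinear Schr\"odinger equation
\begin{equation}\label{e:nls}
i\partial_tu+\Delta u=\mu|u|^{2k}u,\qquad u(0)=u_0,
\end{equation}
by alternating its linear and nonlinear flows, both of which are explicit. Here $k>0$, $\mu=\pm1$, and the spatial domain $\M$ is $\R^d$ or a rectangular torus $\T^d$. For smooth data, the error analysis of these methods goes back at least to Besse--Bid\'egaray--Descombes \cite{BBD} and Lubich \cite{Lubich}. For rough data one has to exploit dispersion in discrete time. This approach originates in the work of Ignat--Zuazua \cite{IZ} and Ignat \cite{Ignat}, and has been developed in \cite{CS}, \cite{CK}, \cite{JO}, \cite{JORS}, \cite{ORS}, among other places.

We shall study the method common to most of these papers. Given a time step $\tau\in(0,1]$, let $K=\tau^{-1/2}$ and let $\Pi$ be the Fourier projection onto $[-K,K]^d$. The \emph{filtered Lie splitting} is
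\begin{equation}\label{e:lie}
U^{n+1}=e^{i\tau\Delta}\,\Pi\,\cN(U^n),\qquad U^0=\Pi u_0,
\end{equation}
where $\cN(z)=e^{-i\mu\tau|z|^{2k}}z$. The basic question is for which $s$ this converges to the solution when $u_0\in H^s$, and how quickly. The natural threshold is the scaling exponent
\[
s_c=\frac d2-\frac1k,
\]
below which \eqref{e:nls} is ill-posed on $\R^d$ when $s_c>0$; see \cite{CCT}.

For the periodic cubic equation, convergence of order $\tau^{s/2}$ in $L^2$ was obtained for data of arbitrarily small positive regularity by Ostermann--Rousset--Schratz \cite{ORS} when $d=1$, and by Ji--Ostermann--Rousset--Schratz \cite{JORS} when $d=2$. Ji and Ostermann \cite{JO} proved the same rate for $d=3,4,5$ and $s_c<s\le2$. On $\R^d$, Choi and Koh \cite{CK} proved convergence of order $\tau^{1/2}$ on bounded time intervals for $H^1$ data, provided that $s_c<1$. Carles and Su \cite{CS} obtained bounds which are uniform in time under the additional assumption $|x|u_0\in L^2$. All of this leaves open the critical case $s=s_c$, and with it the energy-critical equations, although the Cauchy problem itself is well understood there. Our aim is to settle this case.

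In the first result, \emph{strong solutions} are those in the class used in the critical Cauchy theory; the definition is recalled in Section \ref{s:unified}.

\begin{theorem}[Torus]\label{t:torus}
Suppose $k$ is a positive integer and $0<s_c\le s<2$. Let $u$ be a strong $H^s$ solution of \eqref{e:nls} on $[0,T]\times\T^d$. Then, as $\tau\to0$,
\[
\max_{n\tau\le T}\|U^n-u(n\tau)\|_{L^2}=o(\tau^{s/2})
\qquad\text{and}\qquad
\max_{n\tau\le T}\|U^n-u(n\tau)\|_{H^s}\to0 .
\]
\end{theorem}

The case $s=s_c$ includes the cubic equation in $H^{1/2}(\T^3)$, $H^1(\T^4)$ and $H^{3/2}(\T^5)$, and the quintic equation in $H^1(\T^3)$. For the local existence of strong solutions at the critical regularity, see \cite{HTT}, \cite{KV}, \cite{KK}, \cite{Wang}. For the defocusing quintic equation on the standard three-dimensional torus, they exist for all $u_0\in H^1$ and all $T$ by the theorem of Ionescu and Pausader \cite{IP}.

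On euclidean space the power need not be an integer, and the estimates hold for all time.

\begin{theorem}[Euclidean space]\label{t:euclid}
Suppose $\mu=1$ and $k$ is a real number with $0<s_c\le1$. Let $u$ be the global solution of \eqref{e:nls} with $u_0\in H^1(\R^d)$. Then, as $\tau\to0$,
\[
\sup_{n\ge0}\|U^n-u(n\tau)\|_{L^2}=o(\tau^{1/2})
\qquad\text{and}\qquad
\sup_{n\ge0}\|U^n-u(n\tau)\|_{H^1}\to0 .
\]
Moreover, for small $\tau$ the limit $\lim_{n\to\infty}e^{-in\tau\Delta}U^n$ exists in $H^1$, and it converges in $H^1$ to the scattering state of $u$ as $\tau\to0$.
\end{theorem}

These rates are optimal. Indeed, the error at $n=0$ is $\|(1-\Pi)u_0\|_{L^2}$, and for suitable $u_0\in H^s$ the product of this quantity with $\tau^{-s/2}$ tends to zero arbitrarily slowly. Both theorems also hold for the filtered Strang splitting, and Theorem \ref{t:torus} holds for the fully discrete pseudospectral method; see Section \ref{s:variants}. We do not consider $s_c\le0$ or $s\ge2$.

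The main contribution is the case $s=s_c$. When $s_c<1$, Theorem \ref{t:euclid} also removes the weight from the uniform bound of order $\tau^{1/2}$ in \cite{CS}. The closest result at a critical exponent that we know of is due to Ruff and Schnaubelt \cite{RS}, who treated the Lie splitting for the quintic wave equation on $\R^3$.

The periodic results above use discrete Bourgain spaces, and obtain stability from a positive power of the length of the time interval. Scaling rules out such a factor when $s=s_c$. We work instead with sequences of bounded quadratic variation, which are the discrete counterpart of the spaces of Herr--Tataru--Tzvetkov \cite{HTT}, and we sum dyadic interactions by perturbing Lebesgue exponents around their critical values, following Killip--Visan \cite{KV}. The argument closes because the consistency error is $o(\tau^{s/2})$ rather than $O(\tau^{s/2})$. For functions with frequencies at most $\tau^{-1/2}$, this is exactly what is needed for smallness in the critical norm.

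\begin{organisation}
Section \ref{s:unified} introduces the function spaces and a single statement which covers both domains. We prove it for integer $k$ in Section \ref{s:proof}. In Section \ref{s:general} we adapt the proof to general powers on $\R^d$ and deduce Theorem \ref{t:euclid}.
\end{organisation}

\section{A unified theorem and the critical function spaces}\label{s:unified}

Let $P_E$ denote the Fourier projection onto $E\subset\R^d$. We write $P_{\le R}$ when $E=[-R,R]^d$, and $P_{>R}=1-P_{\le R}$. The letter $N$ always ranges over $\{1,2,4,\dots\}$, and we set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. These projections are bounded on $L^p(\M)$ for $1<p<\infty$, uniformly in $R$ and $N$.

For any set $J\subset\R$ and any function $g$ from $J$ to a Hilbert space, let
\[
\|g\|_{V(J)}^2=\sup\bigg(\|g(t_0)\|^2+\sum_{j=1}^m\|g(t_j)-g(t_{j-1})\|^2\bigg),
\]
where the supremum is over all $m\ge0$ and $t_0<\dots<t_m$ in $J$. For $w:J\to L^2(\M)$ we define
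\[
\|w\|_{Y(J)}^2=
\begin{cases}
\|e^{-it\Delta}w(t)\|_{V(J)}^2,&\M=\R^d,\\[2pt]
\sum_\xi\|e^{it|\xi|^2}\widehat w(t,\xi)\|_{V(J)}^2,&\M=\T^d,
\end{cases}
\]
with Fourier coefficients normalised so that Plancherel's identity has constant one, and
\[
\|w\|_{Y^s(J)}^2=\sum_NN^{2s}\|P_Nw\|_{Y(J)}^2 .
\]
On the torus, this is equivalent to the $Y^s$ norm of \cite{HTT}. The following properties are read off from the definitions.
\begin{enumerate}
\item[(Y1)] We have $\sup_{t\in J}\|w(t)\|_{L^2}\le\|e^{-it\Delta}w\|_{V(J)}\le\|w\|_{Y(J)}$. On $\T^d$, we have $\sum_C\|P_Cw\|_{Y(J)}^2=\|w\|_{Y(J)}^2$ for any partition of frequency space.
\item[(Y2)] We have $\|m(D)w\|_{Y(J)}\le\|m\|_\infty\|w\|_{Y(J)}$. If $J'+\theta\subset J$, then $\|w(\cdot+\theta)\|_{Y(J')}\le\|w\|_{Y(J)}$.
\item[(Y3)] If $\sup J_1\le\inf J_2$, then $\|w\|_{Y(J_1\cup J_2)}^2\le3\|w\|_{Y(J_1)}^2+3\|w\|_{Y(J_2)}^2$.
\item[(Y4)] If $g$ takes constant values $a_j$ on finitely many disjoint intervals and vanishes elsewhere, then $\|g\|_{V(J)}\le3(\sum_j\|a_j\|^2)^{1/2}$.
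\end{enumerate}
For (Y4), note that each $a_j$ appears in at most two nonzero increments.

Let $I=[0,T]$; when $\M=\R^d$ we also allow $I=[0,\infty)$. A \emph{strong $H^s$ solution} on $I$ is a distributional solution $u\in C(I;H^s)$ of \eqref{e:nls} with $\|u\|_{Y^s(I)}<\infty$. We put $I_\tau=I\cap\tau\Z$ and regard the numerical solution as the function $U(n\tau)=U^n$ on $I_\tau$.

\begin{theorem}[Unified]\label{t:unified}
Suppose $0<s_c\le s<2$, and that either
\begin{enumerate}
\item $k$ is a positive integer, or
\item $\M=\R^d$ and $s=1$.
\end{enumerate}
Let $u$ be a strong $H^s$ solution on $I$. Let $U$ satisfy the recursion in \eqref{e:lie}, with a starting value $U^0=\Pi U^0$ such that $\|U^0-\Pi u_0\|_{L^2}=o(\tau^{s/2})$. Then
\begin{equation}\label{e:main}
\|U-\Pi u\|_{Y(I_\tau)}=o(\tau^{s/2})\qquad\text{as }\tau\to0 .
\end{equation}
\end{theorem}

\begin{remark}
Since $U-\Pi u$ has frequencies in $[-K,K]^d$, it follows from \eqref{e:main} and (Y1) that
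\[
\sup_{I_\tau}\|U-\Pi u\|_{H^s}\to0.
\]
Also, $\sup_I\|(1-\Pi)u\|_{H^s}^2$ is bounded by a constant multiple of $\sum_{N>K}N^{2s}\|P_Nu\|_{Y(I)}^2$, which tends to zero, and therefore $\sup_I\|(1-\Pi)u\|_{L^2}=o(K^{-s})$. Hence
\begin{equation}\label{e:consequence}
\sup_{I_\tau}\|U-u\|_{L^2}=o(\tau^{s/2})\qquad\text{and}\qquad\sup_{I_\tau}\|U-u\|_{H^s}\to0 .
\end{equation}
In particular, Theorem \ref{t:torus} is contained in Theorem \ref{t:unified}.
\end{remark}

\section{Proof of Theorem \ref{t:unified}: integer powers}\label{s:proof}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $d$, $k$, $s$, the Lebesgue exponents and $\|u\|_{Y^s(I)}$, and in the periodic case on $T$ and the torus. Such constants never depend on $\tau$. Let $F(z)=|z|^{2k}z$ and
\[
\sigma(p)=\frac d2-\frac{d+2}p,\qquad p_*=\frac{2(d+2)}d,\qquad q=k(d+2).
\]
Then $\sigma(p_*)=0$ and $\sigma(q)=s_c$, so that $q>p_*$.

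\subsection{Outline}
We first transfer the scale-invariant Strichartz estimates to the time grid, and deduce a bound for the linearised nonlinearity at the level of $L^2$. Its coefficients are measured in the critical space $Y^{s_c}$. Next we show that $\Pi u$ satisfies the scheme up to an error of size $o(K^{-s})$. Finally, we use the inverse inequality
\begin{equation}\label{e:inverse}
\|\Pi e\|_{Y^{s_c}}\lesssim K^{s_c}\|e\|_Y,
\end{equation}
which follows from (Y2) since $s_c>0$. It shows that an error of size $o(K^{-s})$ is small in the critical space, so that the linearised bound can be iterated. Thus no separate a priori estimate for the numerical solution is required.

\subsection{Strichartz estimates on the grid}
By a \emph{time set} we mean either a compact subinterval of $I$ or a \emph{grid}, that is, a finite set of consecutive points of $I_\tau$. On a grid $J$, the symbol $\int_J$ stands for $\tau\sum_{t\in J}$. In both cases $L^p(J)$ denotes the corresponding space on $J\times\M$. A function $w$ with $\|w\|_{Y(J)}<\infty$ is called \emph{admissible} if it is right-continuous in $L^2$ when $J$ is an interval, and if $w=\Pi w$ when $J$ is a grid.

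\begin{lemma}\label{l:str}
Let $J$ be a time set and let $w$ be admissible. If $p_*<p<\infty$ and $C$ is a cube of side $R\ge1$, then
\begin{equation}\label{e:str}
\|P_Cw\|_{L^p(J)}\lesssim R^{\sigma(p)}\|P_Cw\|_{Y(J)} .
\end{equation}
If $\M=\R^d$, then also $\|w\|_{L^{p_*}(J)}\lesssim\|w\|_{Y(J)}$.
\end{lemma}

\begin{proof}
First let $w=e^{it\Delta}\phi$ and let $J$ be an interval. On $\R^d$, the assertions follow from the Strichartz estimates and Bernstein's inequality. On rectangular tori, the estimate
\[
\|e^{it\Delta}P_{\le R}\phi\|_{L^p([0,1]\times\T^d)}\lesssim R^{\sigma(p)}\|\phi\|_{L^2}\qquad(p>p_*)
\]
is \cite[Theorem 1.1]{KV}, which builds on \cite{BD}. Galilean invariance extends it to arbitrary cubes.

Let $\chi\in C_c^\infty(\R^d)$ equal one on $[-1,1]^d$. For $|\theta|\le\tau=K^{-2}$, the kernel of the multiplier $e^{-i\theta|\xi|^2}\chi(\xi/K)$ has bounded $L^1$ norm, and so does its periodisation. Thus
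\begin{equation}\label{e:short}
\|e^{i\theta\Delta}\Pi\phi\|_{L^p}\lesssim\|\Pi\phi\|_{L^p}\qquad(|\theta|\le\tau,\ 1\le p\le\infty).
\end{equation}
If $\phi=\Pi\phi$, we obtain
\[
\tau\|e^{it\Delta}\phi\|_{L^p}^p\lesssim\int_t^{t+\tau}\|e^{it'\Delta}\phi\|_{L^p}^p\,\mathrm dt',
\]
and summing in $t$ proves the lemma for free solutions on grids.

For general $w$ we use the embedding $V^2\subset U^p$, $p>2$; see \cite[Corollary 2.6]{HHK}. It states that a right-continuous Hilbert-valued function $g$ can be written as $\sum_j\lambda_jg_j$, where $\sum_j|\lambda_j|\lesssim\|g\|_V$ and each $g_j$ is a step function whose values $\phi_i$ satisfy $\sum_i\|\phi_i\|^p\le1$. We apply this to $e^{-it\Delta}P_Cw$, with values in $P_CL^2$. In the grid case we take values in $\Pi P_CL^2$ and extend the function by constants between grid points. The estimate for free solutions, used on each step, now gives \eqref{e:str} by (Y1). The last assertion follows in the same way.
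\end{proof}

For a grid $J$, let $J^-$ be $J$ with its last point removed. We bound the $Y$ norm of a sequence by testing its increments.

\begin{lemma}\label{l:dual}
Let $J$ be a grid with first point $t_0$, and suppose that $e=\Pi e$ satisfies $e(t+\tau)=e^{i\tau\Delta}(e(t)+\tau f(t))$ for $t\in J^-$. Then
\[
\|e\|_{Y(J)}\le\|e(t_0)\|_{L^2}+3\sup_v\bigg|\int_{J^-}\agl{f,v}\bigg|,
\]
where the supremum is over admissible $v$ with $\|v\|_{Y(J^-)}\le1$.
\end{lemma}

\begin{proof}
Subtracting a free solution, we may assume that $e(t_0)=0$. Suppose $\M=\R^d$ and let $g=e^{-it\Delta}e$. Choose points $t_0<t_1<\dots<t_m$ in $J$ such that the increments $a_j=g(t_j)-g(t_{j-1})$ satisfy $\sum_j\|a_j\|^2=\|g\|_{V(J)}^2$. Put $v(t)=e^{it\Delta}a_j$ for $t_{j-1}\le t<t_j$, and $v=0$ elsewhere. Since $g(t+\tau)-g(t)=\tau e^{-it\Delta}f(t)$, we have
\[
\int_{J^-}\agl{f,v}=\|e\|_{Y(J)}^2,
\]
while $\|v\|_{Y(J^-)}\le3\|e\|_{Y(J)}$ by (Y4). On $\T^d$ we make the same construction for each Fourier coefficient separately.
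\end{proof}

\subsection{Summation at the critical index}
On intervals, the next estimate is a variant of those in \cite{HTT} and \cite{KV}. The proof follows \cite{KV} and uses no oscillation in time, so it applies equally to grids.

\begin{proposition}\label{p:multi}
Let $J$ be a time set, and let $w_1,\dots,w_{2k},f,g$ be admissible with bounded frequency supports. Then
\[
\bigg|\int_J\int_\M w_1\cdots w_{2k}\,f\,g\bigg|\lesssim\|f\|_{Y(J)}\|g\|_{Y(J)}\prod_{j=1}^{2k}\|w_j\|_{Y^{s_c}(J)} .
\]
The same holds if any of the factors on the left are replaced by their complex conjugates.
\end{proposition}

\begin{proof}
Take $p=p_*$ if $\M=\R^d$, and $p$ slightly larger than $p_*$ if $\M=\T^d$. Take $q_2$ slightly larger than $q$, and define $q_1$ by
\[
\frac2p+\frac1{q_1}+\frac{2k-1}{q_2}=1 .
\]
The choice $(p,q_2)=(p_*,q)$ would give $q_1=q$, so we may assume that $p_*<q_1<\infty$. With $\gamma=\sigma(q_2)-s_c>0$, a calculation gives
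\begin{equation}\label{e:numerology}
2\sigma(p)+\sigma(q_1)-s_c=-(2k-1)\gamma .
\end{equation}

We decompose $w_j=\sum_{N_j}P_{N_j}w_j$ and set $b_j(N)=N^{s_c}\|P_Nw_j\|_{Y(J)}$. By symmetry it suffices to consider the terms in which $N_1$ is the largest frequency. On the torus, we also decompose $f$ and $g$ according to a tiling of frequency space by cubes of side $N_1$. The product of the $P_{N_j}w_j$ has frequencies $O(N_1)$, so each cube for $f$ interacts with only $O(1)$ cubes for $g$, and conversely. On $\R^d$, no decomposition of $f$ and $g$ is made.

By H\"older's inequality, Lemma \ref{l:str} and, on the torus, the Cauchy--Schwarz inequality and (Y1), such a term is bounded by a constant multiple of
\[
N_1^{2\sigma(p)}\|f\|_{Y(J)}\|g\|_{Y(J)}\;N_1^{\sigma(q_1)-s_c}b_1(N_1)\prod_{j\ge2}N_j^{\gamma}b_j(N_j).
\]
In view of \eqref{e:numerology}, it remains to observe that
\[
\sum_{N_1}b_1(N_1)\prod_{j\ge2}\ \sum_{N_j\le N_1}\Big(\frac{N_j}{N_1}\Big)^{\gamma}b_j(N_j)\lesssim\prod_j\|b_j\|_{\ell^2}.
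\]
Indeed, the sums with $j\ge3$ are geometric, and the sum in $(N_1,N_2)$ is handled by Schur's test.
\end{proof}

The difference $F(a)-F(b)$ is a sum of $2k+1$ monomials. Up to conjugation, each has one factor $a-b$ and $2k$ factors equal to $a$ or $b$. Consequently,
\begin{equation}\label{e:lip}
\bigg|\int_J\agl{F(a)-F(b),v}\bigg|\lesssim\big(\|a\|_{Y^{s_c}(J)}+\|b\|_{Y^{s_c}(J)}\big)^{2k}\|a-b\|_{Y(J)}\|v\|_{Y(J)}
\end{equation}
for admissible $a,b,v$ with bounded frequency supports.

On intervals, the restriction on the supports of $a$ and $b$ may be dropped. To see this, note that $s_c>0$ allows us to choose $m_0$ with
\[
\max\{p_*,2k+1\}<m_0<\min\{q,4k+2\}.
\]
Since $\sigma(m_0)<s_c$, Lemma \ref{l:str} shows that $P_{\le R}a\to a$ in $L^{m_0}(J)$ whenever $\|a\|_{Y^{s_c}(J)}<\infty$. Hence $F(P_{\le R}a)\to F(a)$ in $L^\rho(J)$, where $\rho=m_0/(2k+1)\in(1,2)$. As $v\in L^{\rho'}(J)$, we may pass to the limit in \eqref{e:lip}. This also shows that $\Pi F(u)$ is locally integrable in time with values in $L^2$, so Duhamel's formula applies to $\Pi u$.

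\subsection{Consistency}\label{s:consistency}
From now on,
\[
w=\Pi u\qquad\text{and}\qquad c_N=N^s\|P_Nu\|_{Y(I)},
\]
so that $(c_N)\in\ell^2$. We shall repeatedly use the fact that, if $a_N\to0$ and $\beta,\beta'>0$, then
\begin{equation}\label{e:envelope}
\sum_N\min\{(N/K)^\beta,(K/N)^{\beta'}\}\,|a_N|\to0\qquad\text{as }K\to\infty .
\end{equation}
Since $0<s<2$, this gives
\[
\E:=\sum_N\min\{1,N/K\}^2N^{-s}c_N=o(K^{-s}).
\]
By (Y2), we have
\begin{equation}\label{e:Ebounds}
\|u-w\|_{Y(I)}+\sup_{|\theta|\le\tau}\|(e^{i\theta\Delta}-1)w\|_{Y(I)}\lesssim\E .
\end{equation}
Together with \eqref{e:lip}, this yields
\begin{equation}\label{e:filter}
\bigg|\int_{J}\agl{F(u)-F(w),\psi}\bigg|\lesssim\E\,\|\psi\|_{Y(J)}
\end{equation}
for every compact interval $J\subset I$ and every admissible $\psi=\Pi\psi$.

Write $\cN(z)=z-i\mu\tau F(z)+\tau G(z)$. Using $|e^{iy}-1-iy|\le y^2/2$ and $|e^{iy}-1|\le|y|$ for real $y$, we find that
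\begin{equation}\label{e:G}
|G(z)|\le\tau|z|^{4k+1},\qquad|G(z)-G(z')|\lesssim\tau(|z|+|z'|)^{4k}|z-z'| .
\end{equation}
Define the defect $r$ by
\[
w(t+\tau)=e^{i\tau\Delta}\big(\Pi\cN(w(t))+\tau r(t)\big).
\]

\begin{proposition}\label{p:consistency}
Uniformly over all grids $J$ and all admissible $v$ with $\|v\|_{Y(J^-)}\le1$,
\[
\int_{J^-}\agl{r,v}=o(K^{-s}).
\]
\end{proposition}

\begin{proof}
By Duhamel's formula,
\[
r(t)=-i\mu\bigg(\frac1\tau\int_0^\tau e^{-i\theta\Delta}\Pi F(u(t+\theta))\,\mathrm d\theta-\Pi F(w(t))\bigg)-\Pi G(w(t)).
\]
It therefore suffices to estimate the following quantities, uniformly for $0\le\theta\le\tau$:
\begin{align*}
A_1&=\sum_{t\in J^-}\int_0^\tau\agl{(F(u)-F(w))(t+\theta'),e^{i\theta'\Delta}v(t)}\,\mathrm d\theta',\\
A_2&=\int_{J^-}\agl{F(w),(e^{i\theta\Delta}-1)v},\\
A_3&=\int_{J^-}\agl{G(w),v},\\
A_4&=\int_{J^-}\agl{F(w(\cdot+\theta))-F(w),e^{i\theta\Delta}v}.
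\end{align*}

\emph{The term $A_1$.} The function which equals $e^{i\theta'\Delta}v(t)$ at time $t+\theta'$, for $t\in J^-$ and $0\le\theta'<\tau$, has the same $Y$ norm as $v$. Thus $|A_1|\lesssim\E$ by \eqref{e:filter}.

\emph{The term $A_2$.} Let $v_N=(e^{i\theta\Delta}-1)P_Nv$. This vanishes unless $N<2K$, and $\|v_N\|_{Y(J^-)}\lesssim(N/K)^2$. Put $\eta=1/(4k+2)$. For $N\ge2$, the function $F(P_{\le\eta N}w)$ has frequencies in $[-N/2,N/2]^d$ and is therefore orthogonal to $v_N$. We apply \eqref{e:lip} with $a=w$, taking $b=P_{\le\eta N}w$ if $N\ge2$ and $b=0$ if $N=1$. This gives
\[
|A_2|\lesssim\sum_{N<2K}(N/K)^2\sum_{N'>\eta N}(N')^{-s}c_{N'}\lesssim\E .
\]

\emph{The term $A_3$.} For the rest of the section, fix $p\in(p_*,\infty)$ with $\sigma(p)<\min\{1,2-s\}$. Let
\[
m=(4k+1)p'\qquad\text{and}\qquad\beta=\frac{2-s-\sigma(p)}{4k+1}>0 .
\]
We have $(4k+1)\sigma(m)+\sigma(p)=4ks_c+2$. It follows that $m>p_*$ and, since $s\ge s_c$, that $\sigma(m)-s\le\beta$. By Lemma \ref{l:str}, (Y2) and \eqref{e:envelope},
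\begin{equation}\label{e:Lm}
\sup_{0\le\theta'\le\tau}\|w(\cdot+\theta')\|_{L^m(J^-)}\lesssim\sum_{N<2K}N^\beta c_N=o(K^\beta).
\end{equation}
Also $\|v\|_{L^p(J^-)}\lesssim K^{\sigma(p)}$. Hence \eqref{e:G} and H\"older's inequality give
\begin{equation}\label{e:A3}
|A_3|\le\tau\|w\|_{L^m(J^-)}^{4k+1}\|v\|_{L^p(J^-)}=o\big(K^{-2+(4k+1)\beta+\sigma(p)}\big)=o(K^{-s}).
\end{equation}

\emph{The term $A_4$.} For $t\in J^-$, write $w(t+\theta)-w(t)=f_1(t)+f_2(t)+f_3(t)$, where
\begin{align*}
f_1(t)&=(e^{i\theta\Delta}-1)w(t),\\
f_2(t)&=-i\mu\int_0^\theta e^{i(\theta-\theta')\Delta}\Pi\big(F(u)-F(w)\big)(t+\theta')\,\mathrm d\theta',\\
f_3(t)&=-i\mu\int_0^\theta e^{i(\theta-\theta')\Delta}\Pi F(w(t+\theta'))\,\mathrm d\theta' .
\end{align*}
Up to conjugation, $F(w(\cdot+\theta))-F(w)$ is a sum of monomials with one factor $f_j$ and $2k$ factors equal to $w$ or $w(\cdot+\theta)$.

By \eqref{e:Ebounds}, $\|f_1\|_{Y(J^-)}\lesssim\E$. To estimate $f_2$, let $\phi=\Pi\phi$ satisfy $\sum_{t\in J^-}\|\phi(t)\|_{L^2}^2\le1$. Define $\psi(t+\theta')=e^{i(\theta'-\theta)\Delta}\phi(t)$ for $t\in J^-$ and $0\le\theta'<\theta$, and $\psi=0$ at all other times. Then $\|\psi\|_{Y(I)}\le3$ by (Y4), and so \eqref{e:filter} gives
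\[
\bigg|\sum_{t\in J^-}\agl{f_2(t),\phi(t)}\bigg|\lesssim\E .
\]
By duality and (Y4) again, $\|f_2\|_{Y(J^-)}\lesssim\E$. Proposition \ref{p:multi} now shows that the monomials containing $f_1$ or $f_2$ contribute $O(\E)$ to $A_4$.

Finally, by \eqref{e:short}, the boundedness of $\Pi$ on $L^{m/(2k+1)}$, Minkowski's inequality and \eqref{e:Lm},
\[
\|f_3\|_{L^{m/(2k+1)}(J^-)}=\tau\cdot o\big(K^{(2k+1)\beta}\big).
\]
We place the other $2k$ factors in $L^m$ and $e^{i\theta\Delta}v$ in $L^p$. Exactly as in \eqref{e:A3}, the monomials containing $f_3$ then contribute $o(K^{-s})$.
\end{proof}

\subsection{Stability}\label{s:stability}
The error $e=U-w$ satisfies $e(t+\tau)=e^{i\tau\Delta}(e(t)+\tau f(t))$, where
\begin{equation}\label{e:error}
f=-i\mu\Pi\big(F(U)-F(w)\big)+\Pi\big(G(U)-G(w)\big)-r .
\end{equation}
Let $\delta\in(0,1)$ be a small number, to be fixed below. Choose a dyadic number $N_0$ with $\sum_{N>N_0}c_N^2\le\delta^2$, and split $w=w_\lo+w_\hi$ with $w_\lo=P_{\le N_0}w$. Then $\|w_\hi\|_{Y^{s_c}(I)}\le\delta$. Set
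\[
\lambda(t)=
\begin{cases}
\|w_\lo(t)\|_{L^\infty}^{2k},&\M=\T^d,\\
\|w_\lo(t)\|_{L^q}^{q},&\M=\R^d .
\end{cases}
\]
By Bernstein's inequality and Lemma \ref{l:str}, both $\sup_{I_\tau}\lambda$ and $\tau\sum_{I_\tau}\lambda$ are bounded independently of $\tau$. For small $\tau$, we may therefore partition $I_\tau$ into at most $n_*$ blocks of consecutive points, on each of which $\tau\sum\lambda\le\delta^q$. The number $n_*$ depends on $u$ and $\delta$, but not on $\tau$. The last block may be infinite.

\begin{lemma}\label{l:stab}
Let $\tau$ be sufficiently small, depending on $u$ and $\delta$. Let $J$ be a grid such that $J^-$ lies in one block, and suppose that
\begin{equation}\label{e:boot}
\|e\|_{Y(J^-)}\le\delta K^{-s_c}.
\end{equation}
Then, for all admissible $v$ with $\|v\|_{Y(J^-)}\le1$,
\[
\bigg|\int_{J^-}\agl{F(U)-F(w),v}\bigg|+\bigg|\int_{J^-}\agl{G(U)-G(w),v}\bigg|\lesssim\delta\,\|e\|_{Y(J^-)} .
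\]
The implicit constant does not depend on $\delta$ or $N_0$.
\end{lemma}

\begin{proof}
All norms are taken on $J^-$. By \eqref{e:inverse} and \eqref{e:boot}, $\|e\|_{Y^{s_c}}\lesssim\delta$. Up to conjugation, $F(U)-F(w)$ is a sum of monomials, each the product of $e$ and $2k$ factors chosen from $w_\lo$, $w_\hi$ and $e$. If one of these $2k$ factors is $w_\hi$ or $e$, then Proposition \ref{p:multi} gives the required bound. If they are all $w_\lo$, we use H\"older's inequality. On $\T^d$ the contribution is at most
\[
\int_{J^-}\lambda(t)\|e(t)\|_{L^2}\|v(t)\|_{L^2}\le\delta\|e\|_Y,
\]
and on $\R^d$ it is at most
\[
\|w_\lo\|_{L^q}^{2k}\|e\|_{L^{p_*}}\|v\|_{L^{p_*}}\lesssim\delta^{2k}\|e\|_Y .
\]

For the terms involving $G$, define $m_1$ by $4k/m_1+2/p=1$. Then $\sigma(m_1)=s_c+\beta_1$, where $\beta_1=(1-\sigma(p))/(2k)>0$. As in \eqref{e:Lm}, we have $\|w\|_{L^{m_1}}=o(K^{\beta_1})$, and this is at most $\delta K^{\beta_1}$ for small $\tau$. By Lemma \ref{l:str} and \eqref{e:boot}, $\|e\|_{L^{m_1}}\lesssim\delta K^{\beta_1}$ as well. Using \eqref{e:G}, we conclude that
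\begin{align*}
\bigg|\int_{J^-}\agl{G(U)-G(w),v}\bigg|
&\lesssim\tau\big(\|w\|_{L^{m_1}}+\|e\|_{L^{m_1}}\big)^{4k}\|e\|_{L^p}\|v\|_{L^p}\\
&\lesssim\delta^{4k}K^{-2+4k\beta_1+2\sigma(p)}\|e\|_Y=\delta^{4k}\|e\|_Y .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{e:main}]
Combine \eqref{e:error} with Lemmas \ref{l:dual} and \ref{l:stab} and Proposition \ref{p:consistency}, and fix $\delta$ sufficiently small. We obtain a quantity $\varepsilon=\varepsilon(\tau)=o(K^{-s})$ such that
\begin{equation}\label{e:step}
\|e\|_{Y(J)}\le\|e(t_0)\|_{L^2}+\varepsilon+\tfrac12\|e\|_{Y(J^-)}
\end{equation}
whenever $J$ is a grid with first point $t_0$, the set $J^-$ lies in one block, and \eqref{e:boot} holds. Increasing $\varepsilon$ if necessary, we may assume that $\|e(0)\|_{L^2}\le\varepsilon$. Since $s\ge s_c$, for small $\tau$ we have
\begin{equation}\label{e:small}
4^{n_*}\varepsilon\le\delta K^{-s_c}.
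\end{equation}

Suppose that $t_0$ is the first point of the $j$th block and that $\|e(t_0)\|_{L^2}\le4^{j-1}\varepsilon$; this is true for $j=1$. We claim that $\|e\|_{Y(J)}\le4^j\varepsilon$ for every grid $J$ which starts at $t_0$ and for which $J^-$ lies in this block. The claim is clear if $J=\{t_0\}$. If it holds for $J^-$, then \eqref{e:boot} follows from \eqref{e:small}, and \eqref{e:step} gives
\[
\|e\|_{Y(J)}\le4^{j-1}\varepsilon+\varepsilon+\tfrac12\,4^j\varepsilon\le4^j\varepsilon .
\]
This proves the claim. By (Y1), it also supplies the hypothesis at the first point of the next block. Hence $e$ has $Y$ norm at most $4^{n_*}\varepsilon$ on every block, and (Y3) yields \eqref{e:main}.
\end{proof}

\subsection{Strang splitting and spatial discretisation}\label{s:variants}
The filtered Strang splitting is
\[
W^{n+1}=e^{i\tau\Delta/2}\,\Pi\,\cN(e^{i\tau\Delta/2}W^n),\qquad W^0=\Pi u_0 .
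\]
The sequence $U^n=e^{i\tau\Delta/2}W^n$ satisfies the recursion in \eqref{e:lie}, and $\|U^0-\Pi u_0\|_{L^2}\lesssim\E$ by \eqref{e:Ebounds}. Thus Theorem \ref{t:unified} applies to $U$. Since
\[
W-w=e^{-i\tau\Delta/2}(U-w)+(e^{-i\tau\Delta/2}-1)w,
\]
another use of \eqref{e:Ebounds} shows that \eqref{e:main} holds with $W$ in place of $U$.

On $\T^d$, one computes in practice on a uniform spatial mesh $\G$. Suppose that its spacings $h_1,\dots,h_d$ satisfy $2\pi/h_j>(2k+2)K$, and let
\[
\agl{f,g}_\G=h_1\cdots h_d\sum_{x\in\G}f(x)\overline{g(x)} .
\]
Let $\Pi_\G f$ be the element of $\Pi L^2$ such that $\agl{\Pi_\G f,v}=\agl{f,v}_\G$ for all $v\in\Pi L^2$; this is the truncated discrete Fourier series of $f$. The pseudospectral method is obtained by replacing $\Pi\cN$ with $\Pi_\G\cN$.

Theorem \ref{t:unified} remains true for this method. Indeed, the condition on the mesh makes the quadrature exact for the products $a\bar v$ and $F(a)\bar v$, where $a,v\in\Pi L^2$. So the only change in the proof is that the spatial pairings involving $G$ become sums over $\G$. These were estimated using only \eqref{e:G} and H\"older's inequality, and it suffices to know that
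\[
\|a\|_{L^\rho(\G)}\lesssim\|a\|_{L^\rho(\T^d)}\qquad(a\in\Pi L^2,\ 1\le\rho<\infty).
\]
To verify this, write $a=a*\kappa$, where $\kappa$ is the periodised kernel of $\chi(\xi/K)$. Then $|a|^\rho\lesssim|a|^\rho*|\kappa|$, and $h_1\cdots h_d\sum_{x\in\G}|\kappa(x-y)|\lesssim1$ uniformly in $y$ because $h_jK\lesssim1$.

\section{General powers on euclidean space}\label{s:general}

The integrality of $k$ was used to expand $F$ into monomials. On $\R^d$ this can be avoided, because the Strichartz estimate at $p_*$ involves no loss of derivatives. In this section $\M=\R^d$, $s=1$, and $k$ is real with $0<s_c\le1$.

\begin{proof}[Proof of Theorem \ref{t:unified} in case \textup{(2)}]
By Lemma \ref{l:str} and the Littlewood--Paley inequality, admissible functions satisfy
\begin{equation}\label{e:embed}
\|a\|_{L^q(J)}\lesssim\|a\|_{Y^{s_c}(J)}\qquad\text{and}\qquad\|\nabla a\|_{L^{p_*}(J)}\lesssim\|a\|_{Y^1(J)} .
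\end{equation}
In particular, $F(u)\in L^{p_*'}(I)$, and Duhamel's formula applies to $\Pi u$. In place of Proposition \ref{p:multi} we use the inequality $|F(a)-F(b)|\lesssim(|a|+|b|)^{2k}|a-b|$ together with
\begin{equation}\label{e:holder}
\int_J\int_{\R^d}(|a|+|b|)^{2k}|f||v|\lesssim\big(\|a\|_{L^q(J)}+\|b\|_{L^q(J)}\big)^{2k}\|f\|_{Y(J)}\|v\|_{Y(J)},
\end{equation}
which follows from H\"older's inequality and Lemma \ref{l:str}.

These bounds give \eqref{e:lip} and \eqref{e:filter}, and the estimates for $A_1$, $A_3$ and $A_4$ are unchanged. In Lemma \ref{l:stab}, the functions $w_\lo$, $w_\hi$ and $e$ all have $L^q(J^-)$ norm $O(\delta)$. Thus \eqref{e:holder} gives that lemma with $\delta^{2k}$ in place of $\delta$ in the conclusion, which is enough for \eqref{e:step}.

It remains to estimate $A_2$. We claim that
\begin{equation}\label{e:PNF}
\|P_NF(w)\|_{L^{p_*'}(J^-)}\le N^{-1}a_N,
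\end{equation}
where $a_N\to0$ and $a_N$ does not depend on $\tau$ or $J$. For $N=1$, a uniform bound follows from H\"older's inequality, \eqref{e:embed} and Lemma \ref{l:str}. For $N\ge2$ we may write
\[
P_Ng=N^{-1}P_N\int_{\R^d}N^d\Psi(Nh)\cdot\big(\nabla g(\cdot-h)-\nabla g\big)\,\mathrm dh,
\]
where $\Psi$ is a fixed vector-valued Schwartz function of mean zero. With $\nu=\min\{1,2k\}$, we have the pointwise bound
\[
|\nabla(F(a))-\nabla(F(b))|\lesssim|a|^{2k}|\nabla(a-b)|+(|a|+|b|)^{2k-\nu}|a-b|^\nu|\nabla b| .
\]
We apply this with $a=w(t,\cdot-h)$ and $b=w$. By H\"older's inequality, \eqref{e:embed} and (Y2), the $L^{p_*'}(J^-)$ norm of the left-hand side is $O(\omega(h)^\nu)$, where
\[
\omega(h)=\bigg(\sum_N\min\{1,N|h|\}^2c_N^2\bigg)^{1/2}.
\]
The function $\omega$ is bounded and tends to zero as $h\to0$. So \eqref{e:PNF} holds, for $N\ge2$, with $a_N$ a constant multiple of $\int|\Psi(h)|\,\omega(h/N)^\nu\,\mathrm dh$.

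Since $\|v_N\|_{L^{p_*}(J^-)}\lesssim(N/K)^2$, we obtain from \eqref{e:PNF} and \eqref{e:envelope} that
\[
|A_2|\lesssim K^{-1}\sum_{N<2K}(N/K)\,a_N=o(K^{-1}).
\]
The iteration in Section \ref{s:stability} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:euclid}]
Let $I=[0,\infty)$. The solution belongs to $C(I;H^1)$ and satisfies the global bounds
\begin{equation}\label{e:global}
u\in L^q(I\times\R^d),\qquad u,\nabla u\in L^{p_*}(I\times\R^d).
\end{equation}
For $s_c<1$, these come from the scattering theory of Ginibre--Velo \cite{GV} and Nakanishi \cite{Nakanishi}. For $s_c=1$, they are due to Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}, Ryckman--Visan \cite{RV} and Visan \cite{Visan}. By H\"older's inequality, $F(u)$ and $\nabla F(u)$ belong to $L^{p_*'}(I\times\R^d)$.

Apply the dual Strichartz estimate on each interval of a partition of $I$. As $p_*'<2$, this gives
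\[
\|P_Nu\|_{Y(I)}\lesssim\|P_Nu_0\|_{L^2}+\|P_NF(u)\|_{L^{p_*'}(I\times\R^d)} .
\]
By the Littlewood--Paley and Minkowski inequalities, again using $p_*'<2$, it follows that $\|u\|_{Y^1(I)}<\infty$. Thus $u$ is a strong $H^1$ solution, and the two error estimates follow from Theorem \ref{t:unified} and \eqref{e:consequence}.

For small $\tau$, we also have $\|U\|_{Y(I_\tau)}<\infty$ by \eqref{e:main}. A sequence of finite quadratic variation is Cauchy, so $e^{-in\tau\Delta}U^n$ converges in $L^2$. It converges in $H^1$ too, since its frequencies are bounded. The $H^1$ distance from its limit to the scattering state $\lim_{t\to\infty}e^{-it\Delta}u(t)$ is at most $\sup_n\|U^n-u(n\tau)\|_{H^1}$, and this tends to zero with $\tau$.
\end{proof}

The sign of $\mu$ was used only through \eqref{e:global}. The conclusions of Theorem \ref{t:euclid} therefore hold for every global $H^1$ solution of the focusing equation which satisfies these bounds.

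\end{document}
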